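# Stability domain of vector solitons in nonlinear photonic crystal fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-component spatial solitons in a Kerr photonic crystal fiber (PCF) with an arbitrary attractive coupling. We prove that in every such fiber all sufficiently narrow fundamental vector solitons are orbitally stable, up to the curves where they bifurcate from scalar solitons. The unbounded instability region reported earlier for this model is therefore absent. For small holes and high index contrast, stability extends to within an arbitrarily small distance of the vertex of the existence domain. At fixed contrast and small holes an instability does occur, but it affects broad beams. We also find the exact range of powers of the ground states, and show that weakly guiding fibers carry stable sets of solitons at up to ten times the collapse power.

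## I. Introduction

Two-dimensional solitons of a uniform Kerr medium are unstable: a small perturbation makes them spread or collapse. The air holes of a PCF can prevent this. Ferrando *et al.* [1] computed scalar solitons in the fiber core, and Salgueiro, Kivshar, Pelinovsky, Simón and Michinel [2] computed a two-parameter family of vector solitons. Combining numerics, local expansions and the matrix criterion of [3], they concluded that this family is stable in one part of the plane of propagation constants $(\beta,\gamma)$ and unstable in an unbounded part.

Later results do not decide whether this diagram is correct. The theory of narrow lattice solitons [4,5] is scalar and uses derivatives of the lattice at the beam center, all of which vanish in a PCF. For two-component condensates in confining traps, the existence threshold of ground states is known [6,7], and there are uniqueness results under a single mass constraint [8]. Scalar ground states in bounded potentials are studied in [9]. Yu, Tang and Zhang [10] use exponentially small energy corrections to locate a scalar ground state in a bounded domain. In a PCF one needs the signs of three exponentially small eigenvalues, for a system with discontinuous coefficients. One also needs to treat beams that cover many holes.

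In this paper we determine these signs for every coupling and every ratio of the two powers. We do so for narrow beams in any fiber, and for beams up to any prescribed width in fibers with small holes and high contrast. We also construct stable solitons with prescribed powers, below and above the collapse threshold.

Several ideas are borrowed. Lemma 2 adapts an argument given by Chen and Wang [11] for a quadratic system. The change of variables in the auxiliary Lemma 1 is in the spirit of displacement convexity [12]. The reduction of lattice sums to Gaussians is standard [13]. The variational part follows [14], with local minimization as in [15]. That broad beams feel an averaged nonlinearity was observed in [16].

Section II contains the model and the results. Section III studies the bulk solitons and their overlap with the holes. The fiber solitons are constructed in Sec. IV, and their stability is determined in Sec. V.

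## II. Model

Let $\Lambda\subset\mathbb R^2$ be the triangular lattice of unit pitch, with cell area $A=\sqrt3/2$. Holes of radius $r<1/2$ are centered at the points of $\Lambda\setminus\{0\}$. Let $h$ be their indicator function and $V=1-h$. After removal of a constant phase rotation, the model of [2] is
$$
i\partial_z\psi_j+\Delta\psi_j+V\Big(\delta+\sum_k\mu_{jk}|\psi_k|^2\Big)\psi_j=0,\qquad j=1,2. \tag{1}
$$
Here $\delta>0$ is the index contrast, $\mu_{11}=\mu_{22}=1$, and $\mu_{12}=\mu_{21}=\mu>0$. The system is locally well posed in $H^1$ [17]. It conserves the powers $P_j=\|\psi_j\|_2^2$ and the energy
$$
E=\int\Big(|\nabla\psi|^2+\delta h|\psi|^2-\frac V2\sum_{j,k}\mu_{jk}|\psi_j|^2|\psi_k|^2\Big).
$$
A set is *stable* if solutions starting sufficiently near it in $H^1$ remain arbitrarily near it for all $z$. A soliton is *orbitally stable* if its orbit under the two phase rotations is stable. No symmetry is imposed on perturbations.

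Write $P_j=p\theta_j$, with $\theta_j\ge0$ and $\theta_1+\theta_2=1$. A soliton of inverse width $\kappa$ has the form
$$
\psi_j=\sqrt{p\theta_j}\,e^{i\beta_jz}\,\kappa u_j(\kappa x),\qquad \|u_j\|_2=1,\qquad \beta_j=\delta+\kappa^2\omega_j,
$$
where $(\beta_1,\beta_2)=(\beta,\gamma)$. With $h_\kappa(x)=h(x/\kappa)$ and $W=\delta\kappa^{-2}h_\kappa$, the profiles solve
$$
-\Delta u_j+\omega_ju_j+Wu_j=p(1-h_\kappa)\sum_k\mu_{jk}\theta_ku_k^2u_j. \tag{2}
$$
For $\theta_2=0$, Eq. (2) describes a scalar soliton $u_1$ and the linear mode $u_2$ that it guides. Thus $\theta_2=0$ and $\theta_1=0$ give the two bifurcation curves of [2].

Define
$$
\rho[u]=\sum_j\theta_ju_j^2,\qquad \sigma[u]=\frac12\sum_{j,k}\mu_{jk}\theta_j\theta_ku_j^2u_k^2,
$$
$$
K(u)=\sum_j\theta_j\|\nabla u_j\|_2^2,\qquad N(u)=\int\sigma[u],\qquad p_c(\theta)=\inf_{\|u_j\|_2=1}\frac{K(u)}{N(u)}. \tag{3}
$$
This is the quotient used in [6]. The number $p_c$ is the collapse power of the bulk medium ($h=0$). Below it all solutions are global, and above it the virial identity gives collapsing ones. The minimizer $\Phi=\Phi^\theta$ is the bulk vector soliton.

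We say that *the fundamental family exists for $\kappa\ge\kappa_0$* if Eq. (2) has positive solutions, invariant under rotation by $\pi/3$, with the following properties.

- They depend continuously on $\theta_1\in[0,1]$ and $\kappa\ge\kappa_0$, and $u\to\Phi^\theta$ as $\kappa\to\infty$.
- For each $S>2\kappa_0^2$, their propagation constants fill a segment of the line $\beta+\gamma=2\delta+S$ that joins the two bifurcation curves.

The family meant is the locally unique one of Proposition 1.

**Theorem 1.** *Let $\mu>0$. In each of the following cases the fundamental family exists for $\kappa\ge\kappa_0$, and every vector soliton in it is orbitally stable.*

*(a) $r$ and $\delta$ are arbitrary, and $\kappa_0^2=C_\mu(1+\delta+\log^2\delta)$.*

*(b) $\kappa_0>0$ is arbitrary, and $\delta^{-1}+\delta r^2\log(1/r)\le c(\mu,\kappa_0)$.*

*Moreover, for a fixed fiber and fixed $\theta_1\in(0,1)$,*
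$$
\log(p_c-p)\sim-2(1-r)\sqrt{\min(\beta,\gamma)}\qquad(\kappa\to\infty). \tag{4}
$$

Every positive soliton has $\beta,\gamma>\beta_0$, where $\beta_0\in(\delta-\pi\delta r^2/A,\ \delta)$ is the propagation constant of the linear mode. Part (b) therefore omits only an arbitrarily small neighborhood of the vertex $(\beta_0,\beta_0)$. The next theorem shows that its assumption of high contrast cannot be dropped.

**Theorem 2.** *For all $\mu,\delta>0$ there is $\kappa_1>0$ with the following property. If $0<\kappa_0<\kappa_1$ and $r$ is small enough, the fundamental family exists for $\kappa\ge\kappa_0$, and each of its solitons with $\kappa\le\kappa_1$ has an exponentially growing linear mode.*

The last result holds for any hole radius. Let $\bar V=1-\pi r^2/A$ be the glass fraction.

**Theorem 3.** *Let $\mu>0$ and fix positive powers $P_j=p\theta_j$.*

*(a) The energy has a global minimizer at these powers if and only if $p<p_c(\theta)$.*

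*(b) It has local minimizers if $p<p_c(\theta)/\bar V$ and $\delta p^2\le c_\mu(1-\bar Vp/p_c)^3$.*

*In both cases one obtains a nonempty, compact, stable set of vector solitons, which are positive up to constant phases.*

The factor $1/\bar V$ exceeds $10$ when $r$ is close to $1/2$.

## III. Analytical method

All constants $c,C>0$ are independent of $\theta$. We write $(\cdot,\cdot)$ for the $L^2$ product, $\|w\|$ for the $H^1$ norm of a pair, and
$$
\langle f,g\rangle=\sum_j\theta_j(f_j,g_j),\qquad \|w\|_\theta^2=\sum_j\theta_j\|w_j\|_{H^1}^2 .
$$

### A. Bulk solitons

For a solution $(\Phi,\omega^0,p_c)$ of Eq. (2) with $h=0$, put
$$
L_j=-\Delta+\omega_j^0-p_c\sum_k\mu_{jk}\theta_k\Phi_k^2,\qquad 
(\mathcal Lw)_j=L_jw_j-2p_c\Phi_j\sum_k\mu_{jk}\theta_k\Phi_kw_k,
$$
and $\mathcal Q(w)=\langle\mathcal Lw,w\rangle$. Dilations and translations give $Z^0=\Phi+x\cdot\nabla\Phi$ and $Z^{1,2}=\partial_{1,2}\Phi$. They satisfy $(\mathcal LZ^0)_j=-2\omega_j^0\Phi_j$ and $\mathcal LZ^{1,2}=0$. Let $X$ be the space of real $H^1$ pairs with $(w_j,\Phi_j)=0$ for both $j$, and let
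$$
Y=\{w\in X:\ \langle w,Z^i\rangle=0,\ i=0,1,2\}.
$$

**Lemma 1.** *There are positive radial minimizers $\Phi^\theta$ of (3), continuous in $\theta_1\in[0,1]$, that solve Eq. (2) with $h=0$ and $p=p_c$. They satisfy $\Phi_j'<0$ away from the origin, $\omega_j^0>0$, $\omega_1^0+\omega_2^0=1$, and*
$$
\mathcal Q(w)\ge c\|w\|_\theta^2\qquad(w\in Y). \tag{5}
$$

*Proof.* In Steps 1–3 we assume $\theta_1\theta_2>0$.

*Step 1: existence.* The inequality $p_cN\le K$ extends to $\|u_j\|_2\le1$: replace $u_j$ by $(u_j^2+f_j^2)^{1/2}$ with $f_j$ very wide. By rearrangement and scaling, take a radially nonincreasing minimizing sequence with $K=1$. A subsequence converges weakly in $H^1$ and strongly in $L^4$ to a pair $\Phi$ with $K(\Phi)=p_cN(\Phi)=1$.

If $\|\Phi_j\|_2<1$, this component can be varied freely. The second variation then gives $-\Delta-p_c\sum_k\mu_{jk}\theta_k\Phi_k^2\ge0$. This is impossible, since every nonzero attractive potential binds in the plane. So the convergence is strong and $\Phi$ is a minimizer. The same binding property gives $\omega_j^0>0$. The strong maximum principle gives $\Phi_j>0$ and $\Phi_j'<0$, and a dilation gives $\omega_1^0+\omega_2^0=1$.

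*Step 2: convexity.* Regard $\varrho=\Phi_j^2$ as a function of $\alpha=\pi|x|^2$. The variable $q=\int_0^\alpha\varrho-\alpha\varrho(\alpha)$ increases from $0$ to $1$. The function $R_j(q)=\varrho(\alpha)$ satisfies $R_j'=-1/\alpha$, $R_j''>0$ and $R_j(1)=0$. Conversely, every bounded smooth $R$ with $R''>0$, $R(1)=0$ and $R'$ ranging over $(-\infty,0)$ defines a profile of unit mass. Changing variables, and using $\varrho(\alpha)=\int_0^1\mathbf 1_{\alpha<\alpha(q)}\,dq/\alpha(q)$, we get
$$
\|\nabla\Phi_j\|_2^2=\pi\int_0^1\frac{|R_j'|^3}{R_jR_j''}\,dq,\qquad 
\int\Phi_j^2\Phi_k^2=\int_0^1\!\!\int_0^1\min\big(|R_j'(q)|,|R_k'(\tilde q)|\big)\,dq\,d\tilde q .
$$
For positive arguments, the second derivative of $f=x^3/(yz)$ along a line is
$$
f\,[B^2+D^2+(B+D)^2],\qquad B=\frac{\dot y}y-\frac{\dot x}x,\quad D=\frac{\dot z}z-\frac{\dot x}x .
$$
Hence $K$ is convex and $N$ is concave in $(R_1,R_2)$.

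If $R$ and $\tilde R$ come from two minimizers, then $K-p_cN$ vanishes on the segment between them. Equality in the kinetic term forces $\tilde R_j'/\tilde R_j=R_j'/R_j$, so $\tilde R_j=c_jR_j$. If $c_1\ne c_2$, the two arguments of the minimum in the cross term exchange order on an open set, and concavity is strict. So $c_1=c_2$, which is a common dilation. Thus $\Phi^\theta$ is unique among normalized radially decreasing minimizers.

*Step 3: the kernel.* By minimality, $\mathcal Q\ge0$ on $X$. In the angular sector $\ell=1$, the pair $-\Phi'$ is a positive zero mode of $\mathcal L$, whose off-diagonal entries are negative. By the Perron–Frobenius argument it is the simple ground state of that sector. Consequently $\mathcal Q$ is positive definite in the sectors $\ell\ge2$.

Let $w\in X$ be radial, and let $\dot R_j(q)$ be the mean of $2\Phi_jw_j$ over the centered disc of area $\alpha(q)$. If $w\in C_c^\infty(\mathbb R^2\setminus\{0\})$, then $\dot R_j\in C_c^\infty(0,1)$. The line $R+t\dot R$ then defines a smooth curve of normalized profiles with tangent $w$. By Step 2,
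$$
2\mathcal Q(w)\ge\pi\sum_j\theta_j\int_0^1\frac{|R_j'|^3}{R_jR_j''}\Big(\frac{\dot R_j}{R_j}-\frac{\dot R_j'}{R_j'}\Big)^2dq .
$$
A point has zero capacity, so such $w$ are dense among the radial elements of $X$. Fatou's lemma extends the inequality to all of them.

Thus $\mathcal Q(w)=0$ implies $\dot R_j=c_jR_j$, that is, $w_j=c_jZ_j^0/2$. If $c_1\ne c_2$, then $(Z_1^0,0)$ is a null vector of $\mathcal Q$ on $X$. The second component of $\mathcal L(Z_1^0,0)$ is then a multiple of $\Phi_2$, so $\Phi_1Z_1^0$ is constant. This is false. The kernel of $\mathcal Q$ on $X$ is therefore spanned by $Z^0,Z^1,Z^2$.

*Step 4: dependence on $\theta$.* Compactness and uniqueness give continuity for $0<\theta_1<1$. Let $\theta_2\to0$, and scale temporarily so that $K=1$. Then $\theta_2\|\Phi_2\|_4^2\le C\sqrt{\theta_2}$. As $p_c$ is upper semicontinuous, $\Phi_1$ is a minimizing sequence for the scalar quotient, and it converges to the Townes profile [18]. The function $\Phi_2$ is the ground state of a Schrödinger operator whose potential converges in $L^2$ to a nonzero attractive one, so it converges too. This defines $\Phi^\theta$ at the endpoint, and the other endpoint is symmetric.

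In the variables $\sqrt{\theta_j}\,w_j$, the form $\mathcal Q$ and the conditions defining $Y$ are continuous on the closed interval. At $\theta_2=0$ the form splits into the scalar form, whose constrained kernel is spanned by the $Z_1^i$ [18], and the form of $L_2$, which is positive on $\Phi_2^\perp$. For each $\theta$ it is therefore positive definite on $Y$. It is also a compact perturbation of a coercive form, hence coercive. Compactness of the interval gives (5). ∎

Let $\xi=|x|$. The radial equation $L_j\Phi_j=0$ gives the standard asymptotics $-\Phi_j'/\Phi_j\to(\omega_j^0)^{1/2}$ and $\Phi_j''/\Phi_j\to\omega_j^0$ as $\xi\to\infty$, uniformly in $\theta$. Write $\rho=\rho[\Phi]$ and $\sigma=\sigma[\Phi]$. Then the $\Phi_j$ are bounded in the Schwartz class, and
$$
|\nabla\Phi_j|+|\nabla^2\Phi_j|\le C\Phi_j\le Ce^{-c\xi};\qquad -\rho'\ge c\rho,\quad \rho''\ge c\rho\quad\text{for large }\xi. \tag{6}
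$$

**Lemma 2.** *There is a positive measure $\mathsf m$ on $(0,\infty)$ such that $\rho(x)=\int e^{-t|x|^2}d\mathsf m(t)$.*

*Proof.* We follow [11]. Let $\theta_1\theta_2>0$, put $\zeta=x_1+ix_2$, and write $(-\partial_{\bar\zeta})^n\Phi=\zeta^ng^n$. Then $g^n$ is $(-1)^n$ times the $n$th derivative of $\Phi$ with respect to $|x|^2$. We know that $g^0,g^1\ge0$.

Differentiating the equation shows that each component of $\mathcal L(\zeta^ng^n)$ is $\zeta^n$ times a polynomial in $g^0,\dots,g^{n-1}$ with nonnegative coefficients. Assume inductively that these functions are nonnegative, and test with $\zeta^ng^n_-$, where $g^n_-$ is the negative part. Since the off-diagonal entries of $\mathcal L$ are negative, $\mathcal Q(\zeta^ng_-^n)\le0$. For $n\ge2$, Step 3 gives $g^n_-=0$.

So the $\Phi_j$, and hence $\rho$, are completely monotone in $|x|^2$. This property passes to the endpoints by continuity. Bernstein's theorem gives the measure. ∎

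### B. Overlap with the holes

The fraction of power that a dilated and shifted bulk soliton places in the holes is
$$
U(s,y)=\int h(x)\,s\rho\big(\sqrt s\,(x-y)\big)\,dx .
$$

**Lemma 3.** *Let $\kappa\ge\kappa_0$, and evaluate $U$ and its derivatives at $(s,y)=(\kappa^2,0)$. With constants depending only on $\mu$ and $\kappa_0$,*
$$
\int h\,(1+|x|)^4s\rho(\kappa x)\,dx\le CU. \tag{7}
$$
*If either $\kappa\ge\kappa_*(\mu)$ or $r\le r_*(\mu,\kappa_0)$, then also*
$$
s^2U_{ss}\ge c(1+\kappa)^2U,\qquad \nabla_y^2U\ge c\,sU\,I,\qquad \nabla_yU_s=0. \tag{8}
$$

*Proof.* Let $e$ be a unit vector and $|x-e|<1/2$. For $l\in\Lambda\setminus\{0\}$ we have $|x+(|l|-1)e|\ge|x|+(|l|-1)/2$. Also $-\rho'\ge c\rho$ for $\xi\ge\kappa_0/2$. So the contribution to $U$ of the hole at $l$ is at most $e^{-c\kappa(|l|-1)}$ times that of a nearest hole. Summation gives (7).

The six-fold symmetry gives $\nabla_yU_s=0$ and $\nabla_y^2U=\frac12(\Delta_yU)I$. With $\xi=\kappa|x|$,
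$$
s^2U_{ss}=\frac s4\int h\,(\xi^2\rho''+3\xi\rho')\,dx,\qquad \Delta_yU=s^2\int h\,(\rho''+\rho'/\xi)\,dx .
$$
Since $\xi\ge\kappa/2$ in the holes, (6) gives (8) for $\kappa\ge\kappa_*$.

It remains to treat $\kappa_0\le\kappa\le\kappa_*$ and small $r$. On this range $U/(\pi r^2)$ converges in $C^2$ as $r\to0$, uniformly in $\theta$, to
$$
U_0(s,y)=\sum_{l\ne0}s\rho\big(\sqrt s\,(l-y)\big).
$$
By compactness it suffices to show that $\partial_s^2U_0$ and $\Delta_yU_0$ are positive at $y=0$. Poisson summation gives two expressions for the corresponding Gaussian sum:
$$
\vartheta(s)=\sum_{l\in\Lambda\setminus\{0\}}se^{-s|l|^2}=\frac\pi A\sum_{\mathbf k\in\Lambda^*}e^{-|\mathbf k|^2/4s}-s .
$$
Each term of the first sum has positive second derivative for $s>2$. The nonzero dual vectors satisfy $|\mathbf k|\ge4\pi/\sqrt3$, so each nonconstant term of the second sum has positive second derivative for $s<2\pi^2/3$. These ranges overlap, and so $\vartheta''>0$ on $(0,\infty)$. As $\vartheta\to0$ at infinity, also $\vartheta'<0$.

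Now use Lemma 2 and the identity $\Delta(se^{-s|x|^2})=-4s^2\partial_s(se^{-s|x|^2})$. They give
$$
\partial_s^2U_0=\int t\,\vartheta''(st)\,d\mathsf m(t)>0,\qquad \Delta_yU_0=-4s^2\int t\,\vartheta'(st)\,d\mathsf m(t)>0 .
$$
The interchanges are justified because every differentiated term is dominated by a multiple of $e^{-st|l|^2/2}$. ∎

## IV. Stationary solutions

### A. The fundamental family

The effect of the holes is measured by
$$
\epsilon=\sup_f\frac{\int Wf^2}{\|f\|_{H^1}^2},\qquad b=\frac{\kappa^2}\delta\max_j\Phi_j(\kappa/2)^2,\qquad \eta=\int W\rho=\frac{\delta U}{\kappa^2}.
$$
In particular $h_\kappa\Phi_j^2\le bW$. We have
$$
\epsilon\le\frac\delta{\kappa^2},\qquad \epsilon\le C(1+\kappa^{-2})\,\delta r^2\log\frac1r,\qquad b\le\frac C\delta e^{-c\kappa}. \tag{9}
$$
The second bound follows by summing over the holes the inequality
$$
\int_{B_r}f^2\le Cr^2\log(1/r)\,\|f\|^2_{H^1(B_{1/2})}.
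$$
This is Hölder's inequality combined with $\|f\|_{2q}^2\le Cq\|f\|_{H^1}^2$ for $q=1+\log(1/r)$. Taking $f=\min(\Phi_j,\Phi_j(\kappa/2))$ in the definition of $\epsilon$ also gives
$$
\int W\Phi_j^2\le C\epsilon e^{-c\kappa}. \tag{10}
$$

Here and in Sec. V.A we assume $\kappa\ge\kappa_0$, $b\le b_0$ and $\epsilon\le\epsilon_0(\mu,\kappa_0,b_0)$. Constants may depend on $\mu,\kappa_0,b_0$.

**Proposition 1.** *Equation (2) has a six-fold symmetric solution $u_j=(\Phi_j+w_j^*)/\|\Phi_j+w_j^*\|_2>0$, with $w^*\in Y$ and*
$$
\|w^*\|+|\omega-\omega^0|+|p-p_c|\le C\epsilon e^{-c\kappa}. \tag{11}
$$
*It is the only solution of this form in a fixed neighborhood of $(0,\omega^0,p_c)$, and it is continuous in $(\theta,\kappa)$.*

The condition $\langle w^*,Z^0\rangle=0$ only fixes the meaning of the width $1/\kappa$.

*Proof.* Regard Eq. (2) as an equation for $(w,\omega,p)$ with values in the symmetric part of $H^{-1}$. For $h=0$, its derivative at $(0,\omega^0,p_c)$ is
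$$
(w,\dot\omega,\dot p)\mapsto(\mathcal Lw)_j+\dot\omega_j\Phi_j-\dot p\sum_k\mu_{jk}\theta_k\Phi_k^2\Phi_j .
$$
This operator is Fredholm of index zero, since in the symmetric class there are three constraints and three extra unknowns.

Suppose it annihilates $(w,\dot\omega,\dot p)$. Pairing with $Z^0$ gives $\dot p\,N(\Phi)=0$. Pairing with $w$ then gives $\mathcal Q(w)=0$, so $\theta_jw_j=0$ by (5). The equations reduce to $L_jw_j+\dot\omega_j\Phi_j=0$, whence $\dot\omega_j=0$ and $w_j=0$. The derivative is therefore invertible, uniformly for $\theta_1\in[0,1]$.

By the Cauchy–Schwarz inequality and (10), the hole terms have $H^{-1}$ norm at most $C\epsilon e^{-c\kappa}$ at $w=0$. Their first derivatives there are $O(\epsilon)$, and their second derivatives are bounded nearby. The contraction principle gives existence, uniqueness and (11). It also gives continuity, because multiplication by $h_\kappa$ is strongly continuous in $\kappa$.

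Finally, $u_j$ is a zero mode of
$$
L_j^-=-\Delta+\omega_j+W-p(1-h_\kappa)\sum_k\mu_{jk}\theta_ku_k^2 .
$$
This is a small form perturbation of $L_j$, so its second min–max value is positive. Hence $u_j$ is its ground state and is positive, and $L_j^-$ is coercive on $u_j^\perp$. ∎

Suppose the assumptions hold for all $\kappa\ge\kappa_0$. By (11), $\beta+\gamma-2\delta$ lies between $\kappa^2/2$ and $2\kappa^2$. Given $S>2\kappa_0^2$, consider the rectangle $0\le\theta_1\le1$, $\kappa_0\le\kappa\le2\sqrt S$. The level set $\beta+\gamma-2\delta=S$ separates its bottom from its top, so it contains a connected set joining the two sides. The image of this set in the $(\beta,\gamma)$ plane contains a segment joining the bifurcation curves. Thus the fundamental family exists for $\kappa\ge\kappa_0$.

### B. Solitons with prescribed powers

Let $T(\psi)=\|\nabla\psi\|_2^2$. Suppose that $p<p_c$, or that the hypotheses of Theorem 3(b) hold. We claim that there are $d\in(0,1]$ and $T_0\in(2\delta p/d,\infty]$ such that
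$$
E\ge dT\quad\text{on}\quad\mathcal A=\{\psi:\ P_j=p\theta_j,\ T\le T_0\}. \tag{12}
$$
If $p<p_c$, (3) gives this with $d=1-p/p_c$ and $T_0=\infty$.

In case (b), write $V=\bar V+\operatorname{div}\mathbf F$ with $\mathbf F$ bounded uniformly in $r$. For the periodic part of $V$, solve Poisson's equation on the torus; for the filled central hole, integrate in $x_1$. Integration by parts, (3), and $\|\psi\|_6^3\le C\sqrt p\,T$ give
$$
E\ge\big(1-\bar Vp/p_c-C\sqrt{pT}\big)T .
$$
Take $2d=1-\bar Vp/p_c$ and $T_0=d^2/(C^2p)$. The hypothesis on $\delta$ gives $T_0>2\delta p/d$.

**Proposition 2.** *Every minimizing sequence of $E$ on $\mathcal A$ has a subsequence converging in $H^1$.*

*Proof.* Very wide trial functions show that $E_*=\inf_{\mathcal A}E\le\delta p$. So a minimizing sequence $\psi^n$ has $\limsup T\le\delta p/d<T_0/2$.

Assume first that its components are nonnegative. Pass to a subsequence with $\psi^n\rightharpoonup\psi$, put $v^n=\psi^n-\psi$, and let $\|v_j^n\|_2^2\to m_j$. By the Brezis–Lieb lemma, $E$, $T$ and the $P_j$ split asymptotically into their values at $\psi$ and at $v^n$. Also $E(v^n)=E_{\rm per}(v^n)+o(1)$, where $E_{\rm per}$ is the energy with the central hole restored.

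Suppose that $m\ne0$. We construct $g^n$ with powers tending to $m_j$ and a number $c>0$ such that
$$
T(g^n)\le T(v^n)+\delta p,\qquad E(g^n)\le E(v^n)-c+o(1). \tag{13}
$$

*Case 1: $v^n\to0$ in $L^4$.* Let $\varphi>0$ be the periodic ground state of $-\Delta+\delta(h+\mathbf 1_{B_r})$, with eigenvalue $E_0\le\delta$. Then $E(v^n)\ge E_0(m_1+m_2)+o(1)$. For $f=\varphi\chi$,
$$
\int\big(|\nabla f|^2+(\delta h-E_0)f^2\big)=\int\varphi^2|\nabla\chi|^2-\delta\int_{B_r}\varphi^2\chi^2 .
$$
This is negative for a wide logarithmic cutoff $\chi$. Normalize $f$ in $L^2$ and take $g_j^n=\sqrt{m_j}\,f$.

*Case 2: otherwise.* By Lions' lemma [14], along a subsequence there are $l_n\in\Lambda$ with $|l_n|\to\infty$ and $g^n=v^n(\cdot+l_n)\rightharpoonup v\ne0$. Then also $\psi^n(\cdot+l_n)\rightharpoonup v$, so $v\ge0$. The second derivative of $E$ is bounded on bounded sets, so $\psi^n$ is a constrained Palais–Smale sequence with bounded multipliers. Hence $v$ solves the stationary system of the perfect lattice, and one of its components is positive everywhere. Now (13) follows from
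$$
E(g^n)\le E_{\rm per}(v^n)-\delta\int_{B_r}|v|^2+o(1).
$$

In both cases put $\tilde\psi_j^n=(\psi_j^2+(g_j^n)^2)^{1/2}$. Under this operation powers add, the kinetic energy is subadditive, and the new quartic terms lower the energy. After multiplication of its components by factors tending to one, $\tilde\psi^n$ lies in $\mathcal A$ and has energy at most $E_*-c+o(1)$. This is a contradiction.

So $\psi^n\to\psi$ in $L^2$ and $L^4$. Then $\psi$ is a minimizer, $T(\psi^n)\to T(\psi)$, and the convergence is strong in $H^1$. For a general sequence, apply this to the moduli. It gives convergence of $\psi^n$ in $L^2$, and the same conclusion follows. ∎

The minimizers have $T<T_0/2$, so they are solitons. Their moduli are minimizers too and are positive by the maximum principle. Equality in the diamagnetic inequality makes the phases constant.

Now let $p\ge p_c$. The field $\sqrt{p\theta_j}\,\kappa\Phi_j(\kappa x)$ has energy $p\kappa^2(p_c-p)N(\Phi)+o(1)$ as $\kappa\to\infty$. Thus $\inf E=-\infty$ for $p>p_c$. For $p=p_c$ we have $E\ge\delta\int h|\psi|^2$ and $\inf E=0$. A minimizer would vanish in the holes, contrary to positivity. This proves the existence and nonexistence statements of Theorem 3.

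## V. Soliton stability

### A. Reduction to three modes

Let $\theta_1\theta_2>0$. For a scalar soliton the same arguments apply with the empty component deleted. Put $\tau=p_c-p$. On real normalized profiles the energy is $p\kappa^2F$, where
$$
F=(K-p_cN)+\tau N+G,\qquad G(u)=\int\big(W\rho[u]+p\,h_\kappa\sigma[u]\big).
$$
For $a=(a_0,a')\in\mathbb R\times\mathbb R^2$ let
$$
\Phi^a(x)=\lambda\Phi\big(\lambda(x-a')\big),\qquad \lambda^2=1+\frac{a_0}{1+\kappa}.
$$
All derivatives in $a$ are taken at $a=0$.

**Proposition 3.** *At the soliton of Proposition 1, the constrained second variation of $F$ is congruent to the direct sum of a coercive form and a $3\times3$ matrix*
$$
M=\partial_a^2G(\Phi^a)+O(\epsilon\eta). \tag{14}
$$
*Moreover,*
$$
\tau N(\Phi)=-(1+\kappa)\big[\partial_{a_0}G(\Phi^a)+O(\epsilon\eta)\big]. \tag{15}
$$

The errors are small relative to $\eta$, even when $\eta$ is exponentially small.

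*Proof.* For $w\in Y$, let $\mathcal F(a,w)$ be the value of $F$ at the pair $(\Phi_j^a+w_j)/\|\Phi_j^a+w_j\|_2$. Since $X=Y\oplus\operatorname{span}\{Z^i\}$, the variables $(a,w)$ are local coordinates on the constraint manifold. The soliton is the critical point $(0,w^*)$.

Each term of $K$, $N$ or $G$ that involves the $j$th component carries a factor $\theta_j$. Therefore, in these coordinates, their first $w$-derivatives are bounded by $C\|w^1\|_\theta$. Their second and third $w$-derivatives are bounded by
$$
C\|w^1\|_\theta\|w^2\|_\theta\quad\text{and}\quad C\|w^1\|_\theta\|w^2\|_\theta\|w^3\|, \tag{16}
$$
respectively. The same bounds hold after up to two derivatives in $a$. At $w=0$ we have $\partial_w^2\mathcal F=2\mathcal Q+O(\epsilon+|\tau|)\|\cdot\|_\theta^2$. By (5), (11) and (16),
$$
\partial_w^2\mathcal F(0,tw^*)\ge c\|\cdot\|_\theta^2\qquad(0\le t\le1). \tag{17}
$$

We next estimate the derivatives at $w=0$. By (6), up to two derivatives in $a$ multiply the size of any product of the $\Phi_j^a$ by at most $CH$, where $H=(1+|x|/(1+\kappa))^2$. By (7), $\int WH^2\rho\le C\eta$. Hence
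$$
\sum_j\theta_j\int WH\Phi_j\big(|w_j|+\|w_j\|_2\Phi_j\big)\le C\sqrt{\epsilon\eta}\,\|w\|_\theta .
$$
The second summand accounts for the normalization. The quartic part of $G$ obeys the same bounds with an extra factor $b$. Finally, $K-p_cN$ is minimal at every $\Phi^a$, so its $w$-derivative at $w=0$ vanishes for all $a$. With $\nu=|\tau|+\sqrt{\epsilon\eta}$ we obtain, for $k\le2$,
$$
|\partial_a^kG(\Phi^a)|\le C\eta,\qquad |\partial_a^k\partial_w\mathcal F(0,0)w|\le C\nu\|w\|_\theta. \tag{18}
$$

Test $\partial_w\mathcal F(0,w^*)=0$ with $w^*$. By (17) and (18), $\|w^*\|_\theta\le C\nu$. Taylor's formula and (16) then give
$$
\partial_a^k\mathcal F(0,w^*)=\partial_a^k\mathcal F(0,0)+O(\nu^2),\qquad |\partial_a\partial_w\mathcal F(0,w^*)w|\le C\nu\|w\|_\theta. \tag{19}
$$

Now $\mathcal F(a,0)=\tau N(\Phi)\lambda^2+G(\Phi^a)$. The equation $\partial_{a_0}\mathcal F(0,w^*)=0$ therefore reads
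$$
\frac{\tau N(\Phi)}{1+\kappa}+\partial_{a_0}G(\Phi^a)=O(\tau^2+\epsilon\eta).
$$
By (11), $(1+\kappa)|\tau|\le C\epsilon$, so the term $\tau^2$ can be absorbed on the left. This gives $|\tau|\le C(1+\kappa)\eta$. Multiplying the two bounds on $\tau$ yields $\tau^2\le C\epsilon\eta$. Thus $\nu^2\le C\epsilon\eta$, and (15) follows.

Let $M$ be the Schur complement of the coercive block (17). By (19), $M=\partial_a^2\mathcal F(0,0)+O(\nu^2)$. Since $\lambda^2$ is affine in $a$, this is (14). ∎

In the original variables,
$$
G(\Phi^a)=\kappa^{-2}(\delta U+pU_1)(\kappa^2\lambda^2,\ a'/\kappa),\qquad U_1(s,y)=\int h\,s^2\sigma\big(\sqrt s\,(x-y)\big)\,dx. \tag{20}
$$

### B. Stable solitons

*Proof of Theorem 1.* By (9), both $\epsilon$ and $b$ are as small as we wish for all $\kappa\ge\kappa_0$, provided $C_\mu$ is large in case (a) and $c(\mu,\kappa_0)$ is small in case (b). In case (a) we use the preceding results with the fixed lower bound $\kappa_*(\mu)$, so their constants do not depend on $\delta$. In case (b) the hypothesis forces $r\le r_*$. Thus the family exists and (8) holds.

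The term $U_1$ contributes $O(b\eta)$ to $M$. By (14), (20) and (8),
$$
M=\operatorname{diag}\Big(\frac{\delta\kappa^2U_{ss}}{(1+\kappa)^2},\ \frac{\delta\,\nabla_y^2U}{\kappa^4}\Big)+O\big((b+\epsilon)\eta\big)\ \ge\ \big(c-C(b+\epsilon)\big)\eta\,I>0 .
$$
So the constrained second variation is coercive on real perturbations. On imaginary perturbations it is given by the operators $L_j^-$, which are coercive transversally to the phase rotations. A critical point of the energy at fixed powers whose second variation is coercive transversally to its orbit is orbitally stable [19].

For large $\kappa$, (6) and (7) show that $-\delta U_s$ is comparable to $\kappa\eta$. By (15), so is $\tau$. The nearest holes lie at distance $1-r$, so $\log U\sim-2(1-r)\kappa\min_j(\omega_j^0)^{1/2}$. This gives (4). ∎

*Proof of stability in Theorem 3.* The set of minimizers in $\mathcal A$ is compact by Proposition 2, and $T<T_0/2$ on it. Suppose it is not stable. Take solutions whose data approach this set and which later reach a fixed small distance from it. At that moment they satisfy $T<T_0$ with a fixed margin. By the conservation laws, after multiplication of their components by factors tending to one, they form a minimizing sequence in $\mathcal A$. This contradicts Proposition 2. ∎

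### C. Unstable solitons

*Proof of Theorem 2.* Define
$$
J(s)=\sum_{l\ne0}\big[\delta s\rho(\sqrt s\,l)+p_cs^2\sigma(\sqrt s\,l)\big].
$$
Since $\rho$ and $\sigma$ are Schwartz functions, Poisson summation gives
$$
J(s)=\frac{\delta+p_cN(\Phi)s}{A}-\delta\rho(0)s-p_c\sigma(0)s^2+O(s^\infty)\qquad(s\to0).
$$
The expansion can be differentiated and is uniform in $\theta$. Choose $\kappa_1$ so that $J''\le-c<0$ on $(0,\kappa_1^2]$.

Let $r\to0$ with $\delta$ fixed. By (9), $b$ is bounded and $\epsilon\to0$ uniformly for $\kappa\ge\kappa_0$, so the family exists. For $\kappa_0\le\kappa\le\kappa_1$ we have $\eta=O(r^2)$ and $p\to p_c$. Equations (14) and (20) give
$$
M_{00}=\frac{\pi r^2\kappa^2}{(1+\kappa)^2}\big(J''(\kappa^2)+o(1)\big)<0 .
$$

In rescaled variables the linearized system is $f_z=L_-g$, $g_z=-L_+f$. Here $L_-=\operatorname{diag}(L_j^-)$, and $L_+-L_-$ is a bounded decaying matrix. Let $\Pi$ be the orthogonal projection onto $\{f_j\perp u_j,\ j=1,2\}$. On this space $L_-\ge c>0$, while $L_+$ has a negative direction because $M_{00}<0$.

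The operator $L_-^{1/2}\Pi L_+L_-^{1/2}$ is a form-compact perturbation of $L_-^2$ with a negative direction. It therefore has an eigenvalue $-\Gamma^2<0$, with an eigenfunction $v$. Put $f=L_-^{1/2}v$. Then $L_-L_+f=-\Gamma^2f$, and $e^{\Gamma z}(f,-L_+f/\Gamma)$ is a growing mode. ∎

The negative term $-p_c\sigma(0)s^2$ in $J$ comes from the extra nonlinear material in the filled central hole.

### D. Comparison with the matrix criterion

In [2] the instability boundary is the zero set of the Jacobian $\partial(P_1,P_2)/\partial(\beta,\gamma)$. Let $P_0(\beta)$ be the scalar power. Near a bifurcation curve $\gamma=\gamma_0(\beta)$, the expansions of that paper have the form
$$
P_1=P_0(\beta)+c_1t+O(t^2),\qquad P_2=c_2t+O(t^2),\qquad t=\frac{\gamma-\gamma_0(\beta)}{\gamma_2},
$$
with $c_2>0$. On the curve the Jacobian is therefore exactly $c_2P_0'/\gamma_2$.

The formula in [2] has the additional term $-c_1^2/\gamma_2^2$. It arises if one sets $\partial P_1/\partial\beta=P_0'$, omitting the dependence of $t$ on $\beta$. Without this term, the sign change reported for $\mu<1$ cannot occur while $P_0'$ and $\gamma_2$ are positive. This agrees with Theorem 1(a), which also excludes the unbounded instability region reported for $\mu>1$.

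## VI. Conclusions

For every attractive coupling, a PCF stabilizes all sufficiently narrow fundamental vector solitons. Their power lies exponentially close to the collapse power, which is consistent with the sensitivity to small amplifications seen in the simulations of [2]. For small holes and high contrast, the convexity of a lattice theta function extends stability to beams of any prescribed width. At fixed contrast, broad beams can instead be unstable. Stable sets of vector solitons exist at every pair of powers below the collapse threshold, and well above it in weakly guiding fibers.

Two questions remain open here. We have not determined the stability of each individual soliton in the small neighborhood of the vertex omitted by Theorem 1(b), nor at intermediate widths for the particular fiber simulated in [2]. In those cases Theorem 3 gives stability of the set of ground states.
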